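\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\les{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Blow-up rate of the critical norm]
{Optimal blow-up rate of the critical norm, at all times, \\ for the Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B44, 35B45, 35B33, 35Q92.}
\keywords{Keller--Segel system, critical norm, blow-up rate, type II blow-up, a priori estimate}

\begin{abstract}
We solve the critical norm blow-up problem for the parabolic-elliptic Keller--Segel system in $\R^N$, $N\ge3$. Every solution which blows up at a finite time $T$ satisfies
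$$\int u(t)^{N/2}\,dx\ge c(N)\,|\log(T-t)|\quad\hbox{for {\it all} $t$ close to $T$.}$$
No assumption is made on symmetry or on the type of blow-up, and the rate is attained by self-similar solutions.

This follows from an estimate on a {\it single time slice}: the sup norm at time $t$ is at most exponential in $\int u(t)^{N/2}$, whatever the size of the solution between the times $0$ and $t$.

The proof uses no Carleman inequality. We propagate the mass backward in time, by means of a truncated free energy and of two virial inequalities, one of which relies on optimal transport. A Liouville theorem for ancient solutions follows.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
Let $N\ge 3$ and let $G(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. We study the Keller--Segel system
\be\label{KS}
\left\{
\begin{array}{ll}
u_t=\Delta u-\dv(u\nabla v),\quad \nabla v=\nabla G*u,&\quad t>0,\ x\in\R^N,\\
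\noalign{\vskip 1mm}
u(0,x)=u_0(x),&\quad x\in\R^N,
\end{array}\right.
\ee
with initial data
\be\label{data}
0\le u_0\in L^\infty(\R^N)\cap L^{N/2,\infty}(\R^N),\qquad u_0\not\equiv0.
\ee
This class contains all bounded densities with finite mass or finite $L^{N/2}$ norm. We write $\|\cdot\|_q$ and $\|\cdot\|_{q,r}$ for the Lebesgue and Lorentz norms.

The usual contraction argument (see e.g.~\cite{Bi}) gives a unique maximal solution, defined on $[0,T)$. For $t>0$ it is smooth and positive, and it belongs with all its derivatives to $L^q$ for $N/2<q\le\infty$, locally uniformly in time. The first equation reads
$$u_t=\Delta u+u^2-\nabla v\cdot\nabla u,$$
so that \eqref{KS} is the quadratic heat equation with a nonlocal drift. In particular, if $T<\infty$, the maximum principle gives
\be\label{ODE}
\|u(t)\|_\infty\ge (T-t)^{-1}.
\ee
Blow-up is of type~I if $(T-t)\|u(t)\|_\infty$ stays bounded, and of type~II otherwise.

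The scaling $u\mapsto\lambda^2u(\lambda^2t,\lambda x)$ preserves \eqref{KS} and the $L^{N/2}$ norm. Data which are small in this norm yield global solutions \cite{CPZ,CCE}, and the $L^q$ norms with $q>N/2$ diverge when $T<\infty$. The local theory says nothing about the critical norm itself. We are thus led to the {\it critical norm blow-up problem}:
\be\label{question}
\hbox{Does the critical norm tend to infinity as $t\to T$, and at what rate?}
\ee
This question has mostly been studied for two other parabolic models.

\smallskip
$\bullet$ For $u_t=\Delta u+|u|^{p-1}u$, Mizoguchi and Souplet \cite{MS} proved that the critical norm tends to infinity whenever blow-up is of type~I. They also showed that it stays bounded for some type~II solutions at the Sobolev exponent. The type~I assumption was later removed for all other exponents \cite{MT1,MT2,MTZ}. In the supercritical range, Barker, Miura and Takahashi \cite{BMT} obtained a quadruple logarithmic rate along a sequence of times, and the logarithmic rate when the weak critical norm is bounded.

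\smallskip
$\bullet$ For the Navier--Stokes equations in $\R^3$, the $L^3$ norm is unbounded at a singular time \cite{ESS} and in fact tends to infinity \cite{Se}. Tao \cite{Tao} obtained a triple logarithmic rate along a sequence of times. The logarithmic rate holds when the weak $L^3$ norm is bounded \cite{BP}.

\smallskip
For \eqref{KS}, several quite different kinds of singularities are known:
\begin{itemize}
\item[(a)] self-similar and asymptotically self-similar ones \cite{BCKSV,GS};
\item[(b)] type~II collapse of a spherical shell into a Dirac mass \cite{CGMN};
\item[(c)] type~II concentration on a circle, for $N=3$ \cite{HNS};
\item[(d)] type~II concentration of a stationary state, for $N\ge11$ \cite{HQSW}.
\end{itemize}
Radial type~I solutions and radially decreasing solutions are rather well understood \cite{GMS,SW,CS}. For general solutions we know of no published answer to either part of \eqref{question}. One obstacle is that no analogue of the Giga--Kohn monotonicity formula, on which \cite{MT1,MT2,BMT} depend, is available for \eqref{KS}.

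\subsection{Main results}
We answer both parts of \eqref{question}, for all solutions and in all dimensions $N\ge3$.

\begin{thm}\label{thm1}
Let $N\ge3$, assume \eqref{data} and $T<\infty$. Set $\tilde u=u\,\mathbf 1_{\{u>1/T\}}$.
\begin{itemize}
\item[(i)] There is a constant $c(N)>0$ such that
$$\liminf_{t\to T}\ \frac1{|\log(T-t)|}\int_{\R^N}\tilde u(t,x)^{N/2}\,dx\ge c(N).$$
\item[(ii)] More generally, for each $r\in(0,\infty)$,
$$\liminf_{t\to T}\ |\log(T-t)|^{-1/r}\,\|\tilde u(t)\|_{N/2,r}\ge c(N,r)>0.$$
\end{itemize}
\end{thm}

Since $\tilde u\le u$, the same bounds hold for $u$. The truncation makes them meaningful when $u_0\notin L^{N/2}$. Theorem~\ref{thm1} follows from an a priori estimate, valid whether or not $T$ is finite.

\begin{thm}\label{thm2}
Let $N\ge3$ and assume \eqref{data}. There is $C=C(N)$ such that, for all $t\in(0,T)$,
\be\label{main}
\log\bigl(t\|u(t)\|_\infty\bigr)\le C\int_{1/t}^\infty\log_+\Bigl(Ck^{N/2}\bigl|\{u(t)>k\}\bigr|\Bigr)\frac{dk}k+C\log\bigl(2+\|u_0\|_{N/2,\infty}\bigr).
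\ee
In particular, after enlarging $C$,
\be\label{main2}
t\|u(t)\|_\infty\le\bigl(2+\|u_0\|_{N/2,\infty}\bigr)^C\exp\Bigl(C\int_{\{u(t)>1/t\}}u(t,x)^{N/2}\,dx\Bigr).
\ee
\end{thm}

\begin{cor}\label{cor3}
Let $u\ge0$ solve the system in \eqref{KS} on $(-\infty,0]$, with $u(t)\in L^\infty\cap L^{N/2,\infty}$ for all $t$ and $\liminf_{t\to-\infty}\|u(t)\|_{N/2,\infty}<\infty$. If $u(0)\in L^{N/2,r}$ for some $r<\infty$, then $u\equiv0$.
\end{cor}

In particular there is no nontrivial, bounded, nonnegative backward self-similar profile in $L^{N/2}$. This is the counterpart of \cite[Corollary~2]{MS}.

\begin{rem}
(i) {\bf Optimality.} The explicit solution \cite{BCKSV}
$$u(t,x)=\frac{4(N-2)\bigl(2N(T-t)+|x|^2\bigr)}{\bigl(2(N-2)(T-t)+|x|^2\bigr)^2}$$
satisfies \eqref{data} and is comparable to $(T-t+|x|^2)^{-1}$. Hence all the rates in Theorem~\ref{thm1} are attained, and the weak norm $\|u(t)\|_{N/2,\infty}$ need not blow up. Also, the exponential in \eqref{main2} cannot be replaced by a subexponential function.

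\smallskip
(ii) {\bf A single time slice.} The quantitative estimates of \cite{Tao,BMT} assume that a critical norm is bounded on a whole time interval. An estimate of that form, however sharp, only bounds $\sup_{s\le t}\|u(s)\|_{N/2}$ from below, and leaves open the possibility that the norm oscillates. In \eqref{main} nothing is assumed at intermediate times. The main difficulty is to exclude that a large amount of mass concentrates, and then spreads out again just before time $t$.

\smallskip
(iii) {\bf Scope.} The proof uses conservation of mass, so it does not apply to the semilinear heat equation. We do not treat bounded domains or the fully parabolic system, and we do not localize Theorem~\ref{thm1} near a given blow-up point.
\end{rem}

\subsection{Outline of proof}
We localize in the values of $u$ rather than in space. Let $Q_k$ be a regularized version of the mass carried by $\{u>k\}$, and normalize the final time to be $0$. The scale-invariant quantity $Y(k)=k^{N/2-1}Q_k(-2/k)$ grows at most by a fixed factor when $k$ is multiplied by a large constant $L$. We show that $Y(Lk)\le Y(k)/2$ if $Y(k)$ is small, and also, {\it however large $Y(k)$ is}, if $u(0)$ is small at the level $k$. Counting the levels then gives \eqref{main}.

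Take $k=1$ and $M=Y(1)$. Let $X$ be the time integral of the interaction energy of the concentrated part of $u$. Up to small powers, we prove three estimates.
\begin{itemize}
\item[-] The dissipation of a truncated free energy is at most $X$. Hence the concentrated mass sweeps a volume at most $(MX)^{1/2}$.
\item[-] Hardly any mass leaves the swept region. Hence the mass $m$ in this region is controlled by the final data, which gives $m^{N/(N-2)}\les(MX)^{1/2}$.
\item[-] A virial inequality gives $X\les (MX)^{1/2}+(m^{N/(N-2)}X)^{1/2}$.
\end{itemize}
Together they show that $X$ is not much larger than $M$, and that $m$ is much smaller than $M$. The rest of the mass in $\{u>1\}$ would have to form very small clusters, and there is not enough dissipation to sustain those.

\begin{rem}
Several ingredients have well-known ancestors. Truncation of the density goes back to \cite{JL,CPZ}, and symmetrization of the nonlinear term is used as in \cite{SS}. Merle and Rapha\"el \cite{MR} used mass conservation to bound a critical norm from below, for radial Schr\"odinger flows. Summation over scales is also used in \cite{Tao,BP,BMT}. Lemma~\ref{lemM} is modeled on interaction Morawetz estimates \cite{CKSTT}. Lemma~\ref{lemC} is in the spirit of the work on Lebesgue null sets in \cite{ACP,DR}, and its proof uses a variant of the dual problem of Brenier \cite{Br}; we claim no priority for it.
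\end{rem}

Section~2 contains the static virial inequality and the energy estimate. Section~3 treats the backward propagation of mass. The main results are proved in Section~4, and Lemma~\ref{lemC} in the Appendix.

\section{Preliminaries}

\subsection{Truncation and kernels}
We set $n=N-2$ and fix
\be\label{param}
\alpha=10N^2,\qquad\sigma_2=\frac1{4N\alpha},\qquad\vartheta=\frac{\sigma_2}4,\qquad\sigma_1=\frac{\vartheta}{3\alpha}.
\ee
We define $q_0$ and $q$, with $1<q_0<N/2<q<N$, by
\be\label{defq}
q_0=\frac{2N}{N+2},\qquad \Bigl(1-\frac1q\Bigr)\frac Nn=1+\sigma_1.
\ee
Unless otherwise stated, $c$, $C$ and the constants implied by $\les$ depend only on $N$. For a density $g$ and a set $A$ we write $g(A)=\int_Ag$.

Define $\beta$ by $\beta(0)=0$ and $\beta'(u)=\min(u,1)^{q-1}$, and put
$$g=\beta(u),\qquad h=u-g,\qquad\gamma=u\beta'(u)-g.$$
Omitting the argument $u$ of $\beta'$ and $\beta''$, we have
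\be\label{elem}
\begin{gathered}
0\le h\le1,\quad h^q\le qg,\quad 0\le\gamma\le\min(1,qg),\quad u\gamma\le qg,\\
u\beta''\le q\beta',\quad 0\le u(1-\beta')\le1,\quad u\le qg\ \hbox{ on }\{u\ge1\}.
\end{gathered}
\ee
By H\"older's inequality,
\be\label{avg}
\rho^{-N}u(B_\rho(x))\les y+y^{1/q},\qquad\hbox{where } y=\rho^{-N}g(B_\rho(x)).
\ee
Let $Q_k(t)=\int k\beta(u(t)/k)\,dx$, which is nonincreasing in $k$, and let $I=\int\beta''|\nabla u|^2$. Since $u\beta''\nabla u=\nabla\gamma$, we have $Q_1'+I=\int u\gamma\le qQ_1$. By scaling,
\be\label{forward}
Q_k(t)\le e^{qk(t-s)}Q_k(s),\qquad s\le t.
\ee

Fix a radially nonincreasing probability density $\eta\in C_c^\infty(B_{1/2})$, positive on $\overline B_{1/4}$. Write $\eta_\rho=\rho^{-N}\eta(\cdot/\rho)$ and $u_\rho=\eta_\rho*u$. For some $c_1\in(0,1)$ we have $c_1\eta_\rho\le\eta_{2\rho}$ and $\rho|\nabla\eta_\rho|\les\eta_{2\rho}$. By homogeneity, there is $c_0>0$ such that
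$$G=c_0\int_0^\infty\eta_\rho*\eta_\rho\ \rho\,d\rho.\qquad\hbox{We set}\qquad\Gamma_\ell=c_0\int_0^\ell\eta_\rho*\eta_\rho\ \rho\,d\rho,\qquad\Gamma=\Gamma_1.$$
The kernel $\Gamma_\ell$ is radially nonincreasing and supported in $B_\ell$. Moreover
\be\label{kernel}
0\le\Gamma_\ell\le G,\qquad|\nabla\Gamma_\ell|\le|\nabla G|,\qquad|D^j(G-\Gamma_\ell)(x)|\les(\ell+|x|)^{-n-j}\quad(0\le j\le3).
\ee

\subsection{A static virial inequality}
In this subsection, $g\ge0$ is any bounded Lipschitz function, and
\be\label{deff}
w=\Gamma*g,\qquad f=\nabla g-g\nabla w.
\ee
The aim is to bound the energy density $gw$ in terms of the mass and of the force $f$.

\begin{lem}\label{lemE}
For any ball $B$ of radius between $1$ and $5$,
\begin{gather}
\int_B(ge^{-w})^{1+1/N}\les g(B)^{1/N}\int_B(g+|f|),\label{sob}\\
\int_Bg\log_+g\les\int_B(gw+g+|f|).\label{ent}
\end{gather}
\end{lem}

\begin{proof}
The function $z=ge^{-w}$ satisfies $z\le g$ and $|\nabla z|\le|f|$. So \eqref{sob} follows from the H\"older and Sobolev inequalities.

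Let $\Lambda=(1+g(B))^4$. Where $g>\Lambda$ and $\log g>4Nw$, we have $z^{1+1/N}\ge g^{1+1/(2N)}$. Hence, everywhere,
$$g\log_+g\les gw+g\log\Lambda+\Lambda^{-1/(4N)}z^{1+1/N}.$$
Cutting $B$ into small pieces shows that $g(B)\log\Lambda\les g(B)^2\les\int_Bgw$. Now \eqref{ent} follows from \eqref{sob}.
\end{proof}

Our test functions are provided by the next lemma, which is proved in the Appendix.

\begin{lem}\label{lemC}
Let $O\subset\R^n$ be bounded and open. There is a convex function $\phi\in C^{1,1}(\R^n)$ such that $|\nabla\phi|\les|O|^{1/n}$, $0\le D^2\phi\le \mathrm{Id}$, and $\Delta\phi\ge1$ a.e.\ in $O$.
\end{lem}

\begin{prop}\label{propV}
For each $\delta>0$ there are $\eps_\delta,C_\delta>0$ with the following property. If $g(B_5)\le\eps_\delta$, and if $p$ is Lipschitz with $0\le p\le g$, then
$$\int_{B_1}gw\le C_\delta\int_{B_5}\bigl(g+|\nabla p-g\nabla w|\bigr)+\delta\int_{B_5}g(w+\log_+g).$$
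\end{prop}

\begin{proof}
We use small parameters $\theta,\tau,\eps_\delta$, to be chosen in this order. Put
$$d\mu=|x-y|^{-n}g(x)g(y)\mathbf 1_{\{|x-y|<1\}}\,dx\,dy.$$
By \eqref{kernel}, $\int_{B_1}gw\les\mu(B_1\times\R^N)$ and $e:=\mu(B_4\times\R^N)\les\int_{B_5}(gw+g)$.

For $x\in B_1$, let $\rho(x)$ be the largest $\rho\in[0,1]$ with $g(B_\rho(x))\ge\theta\rho^n$. Then $\rho(x)\le r_0:=(\eps_\delta/\theta)^{1/n}$, which is as small as we wish. Let $O\subset B_2$ be the union of the balls $B_{4\rho(x)}(x)$. By Vitali's lemma, $O$ is covered by balls whose radii satisfy $\sum r_i^n\les r_0^n$. Hence $|\pi O|\les r_0^n$ for each projection $\pi$ onto a coordinate $n$-plane.

Let $\phi_\pi$ be given by Lemma~\ref{lemC} for the set $\pi O$, and put
$$\phi=\sum_\pi\phi_\pi\circ\pi,\qquad\kappa(x,y)=\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^2}\ge0.$$
Thus $|\nabla\phi|\les r_0$ and $|D^2\phi|\les1$. We split the pairs $(x,y)$ with $x\in B_1$ into three classes.

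\smallskip
{\it (a) Pairs with $|x-y|\ge\rho(x)$.} Let $g^*$ be the maximal function of $g\mathbf 1_{B_5}$. Summing over dyadic $\rho\le1$, we find
$$\int_{\rho(x)\le|x-y|<1}\frac{g(y)\,dy}{|x-y|^n}\les\sum_\rho\min\bigl(\theta,\rho^2g^*(x)\bigr)\les1+\theta\log_+g^*(x).$$
Distinguishing whether or not $g^*\le\max(g,1)^4$, we get
$$g\log_+g^*\les g\log_+g+(g^*)^{1/2}\mathbf 1_{\{g^*>1\}}.$$
By the weak $(1,1)$ inequality, the last term has integral $\les g(B_5)$. So this class has $\mu$-measure $\les\int_{B_5}(g+\theta g\log_+g)$.

\smallskip
{\it (b) Pairs with $|x-y|<\rho(x)$ and $\kappa>\tau$.} Take a cut-off $\chi$ equal to $1$ on $B_2$ and supported in $B_3$. Test $\nabla p-g\nabla w$ against $Z=\chi\nabla\phi$ and symmetrize:
$$\frac12\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|}\,|\nabla\Gamma(x-y)|\,g(x)g(y)=\int p\dv Z+\int(\nabla p-g\nabla w)\cdot Z.$$
For $|x-y|<1$ we have
$$(Z(x)-Z(y))\cdot(x-y)\ge\bigl(\chi(x)\kappa(x,y)-Cr_0\mathbf 1_{B_4}(x)\bigr)|x-y|^2.$$
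Also $|\nabla\Gamma|\ge\frac12|\nabla G|$ on $B_{r_0}$, by \eqref{kernel}. So this class has $\mu$-measure
$$\les\tau^{-1}\Bigl(\int_{B_3}\bigl(g+|\nabla p-g\nabla w|\bigr)+r_0e\Bigr).$$

{\it (c) Pairs with $|x-y|<\rho(x)$ and $\kappa\le\tau$.} Let $\rho$ be dyadic with $\rho/2\le|x-y|<\rho$. Such a pair belongs to the symmetric set
$$F_\rho=\bigl\{(x,y):\ |x-y|<\rho,\ \kappa(x,y)\le\tau,\ B_\rho(x)\cup B_\rho(y)\subset O\bigr\}.$$
We claim that, if $\tau=\tau(\theta)$ is small, each section $\{y:(x,y)\in F_\rho\}$ lies within distance $\theta\rho$ of an affine subspace of dimension $n-1$.

Otherwise we can pick $y_1,\dots,y_n$ in the section, each at distance more than $\theta\rho$ from the affine span of $x$ and of the previous ones. The simplex $\Sigma\subset O$ with vertices $x,y_1,\dots,y_n$ has $n$-volume $\gtrsim(\theta\rho)^n$. The same is true for one of its projections $\pi\Sigma$, which therefore contains a ball of radius $c_\theta\rho$. Let $l$ be the tangent affine function of $\phi_\pi$ at $\pi x$. By convexity, $0\le\phi_\pi-l\le\tau\rho^2$ at the vertices, hence on $\pi\Sigma$. As $\Delta\phi_\pi\ge1$ there, this forces $\tau\ge c_\theta^2/(2n)$. The claim follows.

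Consider the grid of cubes of side $\theta\rho$, and let $P_x$ be the cube containing $x$. Each section of $F_\rho$ meets $\les\theta^{1-n}$ cubes. By symmetry, up to a factor $2$, we need only count the pairs with $g(P_y)\le g(P_x)$. Thus
$$\rho^{-n}\iint_{F_\rho}g(x)g(y)\les\theta\int_Og(x)\,\frac{g(P_x)}{(\theta\rho)^n}\,dx.$$
Summing over dyadic $\rho\le1$ shows that this class has $\mu$-measure $\les\theta e$.

It remains to choose $\theta$ small in terms of $\delta$, then $\tau$, and then $\eps_\delta$ so that $r_0\le\theta\tau$.
\end{proof}

Take $p=g$ and use \eqref{ent}. We obtain $\eps_0=\eps_0(N)>0$ such that
\be\label{unit}
g(B_5)\le\eps_0\quad\Longrightarrow\quad\int_{B_1}gw\le C\int_{B_5}(g+|f|)+\frac{5^{-N}}2\int_{B_5}gw.
\ee
We shall need two consequences of \eqref{unit} at small scales.

\begin{lem}\label{lemS}
{\rm(i)} For $0<\ell\le1$, set
$$S_\ell=\{x:\ g(B_{6\ell}(x))>\eps_0\ell^n\},\qquad w^\ell(x)=\int_{|x-y|<1}(\ell+|x-y|)^{-n}g(y)\,dy.$$
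Then, for all $r>0$,
$$\int_{B_r}gw\les\int_{B_{r+1}\cap S_\ell}g\,\Gamma_\ell*g+\int_{B_{r+1}}\bigl(g+gw^\ell+\ell|f|+\ell gw\bigr).$$
{\rm(ii)} If $g(B_3)\le\lambda\le6^{-n}\eps_0$, then for all $\Lambda\ge1$,
$$\int_{B_1\cap\{g\ge1/q\}}g\les\frac{g(B_2)}\Lambda+e^{2\Lambda}\lambda^{1/N}\int_{B_2}(g+|f|+gw).$$
\end{lem}

\begin{proof}
(i) Let $e_\ell=g\,\Gamma_\ell*g$ and $f_\ell=\nabla g-g\nabla\Gamma_\ell*g$. If $g(B_{5\ell}(y))\le\eps_0\ell^n$, apply \eqref{unit} to $\ell^2g(y+\ell\,\cdot)$. Otherwise $B_\ell(y)\subset S_\ell$. Integrating over $y\in B_{r+\ell}$ gives
$$e_\ell(B_r)\le e_\ell(B_{r+6\ell}\cap S_\ell)+C\int_{B_{r+6\ell}}(g+\ell|f_\ell|)+\tfrac12e_\ell(B_{r+6\ell}).$$
Iterate this $\lfloor1/(6\ell)\rfloor$ times. The remainder is $\les\ell\int_{B_{r+1}}gw$. By \eqref{kernel}, $gw-e_\ell+\ell|f_\ell-f|\les gw^\ell$, and (i) follows.

(ii) Take $\ell=(\lambda/\eps_0)^{1/n}\les\lambda^{1/N}$. Then $B_2\cap S_\ell=\emptyset$ and $w^\ell\les1$ on $B_2$. On $\{w>\Lambda\}$, use $g\le gw/\Lambda$ and (i). On $\{w\le\Lambda,\ g\ge1/q\}$, use $g\les e^{2\Lambda}(ge^{-w})^{1+1/N}$ and \eqref{sob}.
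\end{proof}

\subsection{A truncated free energy}\label{secE}
From now on, a {\it solution on $[-2,0]$} is the restriction of a solution of \eqref{KS}--\eqref{data} to a compact subinterval of $(0,T)$, after rescaling and translation in time. All the integrals below are then finite, and the integrations by parts are justified by cut-offs. We take $g=\beta(u)$ in \eqref{deff} and set
$$M=Q_1(-2),\qquad\hbox{so that}\qquad\sup_{[-2,0]}\int g+\int_{-2}^0I\,dt\les M.$$

We split the drift as $\nabla v=\nabla(w+W+V)+b$, where
$$W=\Gamma*h,\qquad V=c_0\int_1^\infty\eta_\rho*(u_\rho-1)_+\,\rho\,d\rho,\qquad b=c_0\int_1^\infty\nabla\eta_\rho*\min(u_\rho,1)\,\rho\,d\rho.$$
By \eqref{elem} and \eqref{avg}, $b$ is smooth in $x$ and bounded, and
\be\label{Db}
|W|+|\nabla W|\les1,\qquad\|Db\|_\infty\les\log(2+M).
\ee
The equation becomes
\be\label{eqJ}
u_t+\dv(ub)=\dv J,\qquad J=\nabla u-u\nabla(w+W+V).
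\ee
We introduce
$$D=\int\beta'\,\frac{|J|^2}u,\qquad E_1=\int_1^\infty\int_{\{u_\rho>c_1\}}u_\rho^2\,dx\,\rho\,d\rho,$$
$$E=M+\int gw+E_1,\qquad X(s)=\int_s^0E\,dt.$$
Since $u_{2\rho}\ge c_1u_\rho$, we have
\be\label{Vest}
\int\bigl(|\nabla V|+|\Delta V|+u|\nabla V|\bigr)\les\int_1^\infty\!\!\int(u_\rho-1)_+\,u_{2\rho}\,dx\,\rho\,d\rho\les E_1.
\ee
The force $f$ decomposes as
\be\label{force}
f=f_0+(g+\gamma)\nabla V,\qquad f_0=\beta'J+\gamma\nabla w+(g+\gamma)\nabla W.
\ee
If $A'$ is the $1$-neighborhood of a set $A$, then \eqref{elem} and the Cauchy--Schwarz inequality give
\be\label{f0}
\int_A|f_0|\les\bigl(g(A)D\bigr)^{1/2}+g(A').
\ee
Together with \eqref{ent}, this yields
\be\label{fent}
\int|f|+\int g\log_+g\les E+\sqrt{MD}.
\ee

\begin{prop}\label{propD}
Let $\zeta:[-2,0]\to[0,1]$ be Lipschitz, with $\zeta(-2)=0$. Then
$$\int_{-2}^0\zeta^2D\,dt\les\int_{-2}^0\bigl(\zeta^2\log(2+M)+\zeta|\zeta'|\bigr)E\,dt+\bigl(1+\|\zeta'\|_\infty^2\bigr)M+\zeta(0)^2E(0).$$
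\end{prop}

\begin{proof}
Define $\Phi$ by $\Phi''(u)=\beta'(u)/u$ and $\Phi(0)=\Phi'(0)=0$. Set
$$F=\int\Phi(u)-\int g\Bigl(\frac w2+W\Bigr)-\frac{c_0}2\int_1^\infty\!\!\int(u_\rho-1)_+^2\,dx\,\rho\,d\rho.$$
As $0\le\Phi(u)\les g(1+\log_+g)$, estimate \eqref{fent} gives $-F\les E$ and $|F|\les E+\sqrt{MD}$. The first variation of $F$ is $\psi=\Phi'(u)-w-\beta'W-V$. Hence
$$F'=-\int J\cdot\nabla\psi+\int ub\cdot\nabla\psi.$$

Since $\nabla u/u=J/u+\nabla(w+W+V)$, the first term equals
$$-D+\int(1-\beta')J\cdot\nabla(w+V)+\int\beta''W\,J\cdot\nabla u.$$
The last integral is $\les\sqrt{ID}$. In the middle one, write $(1-\beta')J=\nabla h-u(1-\beta')\nabla(w+V+W)$ and drop the negative square. By \eqref{elem}, \eqref{Db} and \eqref{Vest}, what remains is $\les\|\Delta(w+V)\|_1+\|\nabla(w+V)\|_1\les E$.

For the second term, note that $u\nabla\Phi'(u)=\nabla g$ and $u\nabla(\beta'W)=\nabla(\gamma W)+g\nabla W$. It therefore equals
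$$\int(\gamma W-g)\dv b-\iint\bigl(b(x)-b(y)\bigr)\cdot\nabla\Gamma(x-y)\,g(x)\Bigl(\frac{g(y)}2+h(y)\Bigr)-\int ub\cdot\nabla V.$$
Cutting $\R^N$ into small cubes shows that $\iint_{|x-y|<1}g(x)g(y)\les\int gw$. Hence the first two integrals are $\les\|Db\|_\infty E$. For the third one, we have
$$\int ub\cdot\nabla\eta_\rho*(u_\rho-1)_+=-\int(u_\rho-1)_+\Bigl[b\cdot\nabla u_\rho+\int\nabla\eta_\rho(x-y)\cdot\bigl(b(y)-b(x)\bigr)u(y)\,dy\Bigr]dx.$$
After integrating the term $b\cdot\nabla u_\rho$ by parts, this is at most $C\|Db\|_\infty\int(u_\rho-1)_+u_{2\rho}$ in absolute value, and \eqref{Vest} applies.

Altogether, $F'\le-D/2+CI+C\log(2+M)E$. Multiply by $\zeta^2$, integrate by parts in time, and absorb $\zeta|\zeta'|\sqrt{MD}$ by Young's inequality.
\end{proof}

\section{Backward propagation of the mass}

In this section, $u$ is a solution on $[-2,0]$, and
$$s\in[-2,-1],\qquad\sigma\in\{\sigma_1,\sigma_2\},\qquad K\ge K_0,\qquad d=K^\sigma,$$
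where $K_0=K_0(N)$ is sufficiently large. We also set $j_0=\lceil12N/\sigma\rceil$ and $R=8j_0+20$.

\subsection{An interaction estimate}
Along a tube which carries little mass, the interaction energy is controlled by the mass. Global quantities enter only through a negligible error.

\begin{lem}\label{lemM}
Assume $\int_s^0\int(gw+|f|)\le K^2$. Let $y\in C^1([s,0];\R^N)$ satisfy, for all $t\in[s,0]$,
$$m(t):=\int_{B_R(y(t))}u(t)\le d^{-2N},\qquad|y'(t)-\nabla(G-\Gamma)*u(t)|\le1\ \hbox{ on }B_R(y(t)).$$
Then
$$\int_s^0\iint_{B_4(y(t))^2}\frac{u(t,x)u(t,x')}{|x-x'|^n}\,dx\,dx'\,dt\les d^3\bar m+K^{-10},$$
where $\bar m=\|u(0)\|^2_{L^{q_0}(B_R(y(0)))}+\int_s^0m\,dt$.
\end{lem}

\begin{proof}
We pass to the frame centered at $y(t)$. Let $\nu=u\mathbf 1_{B_R}$ and $U=G*\nu$. In $B_{R-1}$,
$$u_t=\Delta u-\dv(u\nabla U)-\dv(u\tilde b),\qquad\tilde b=\nabla(G-\Gamma)*(u-\nu)-y',\qquad|\tilde b|\les1.$$
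Put $\ell=K^{-12}$ and $a=\sigma/12$, so that $\ell^{-a}=d$. Define
$$H(x)=(\ell^2+|x|^2)^{(a-n)/2},\qquad A=H*\nu,\qquad e(r)=\iint_{B_r\times B_r}\frac{u(x)u(x')}{|x-x'|^n},$$
$$Z(r)=\int_s^0\Bigl(e(r)+\int_{B_r}(1+A)|\nabla U|^2\Bigr)dt.$$
Splitting $\nu$ at the radius $r+1$, and then writing $u=g+h$, we get for $r\le R-2$
\be\label{M0}
\int_{B_r}|\nabla U|^2+e(r)\les m+e(r+1)\les m+\int_{B_{r+1}}gw.
\ee
Since $A\les\ell^{-n}$, this gives $Z(R-2)\les K^{12n+2}$. We shall prove that
\be\label{hole}
Z(r)\les d^3\bar m+K^{-10}+d^{-1}Z(r+8),\qquad4\le r\le R-10.
\ee
The lemma then follows by iterating $j_0$ times.

\smallskip
{\bf Step 1.} {\it The diffusion term.}
For $\rho\le1$ and $x\in B_{R-2}$, let $\mu_\rho(x)=\rho^{-n}u(B_\rho(x))$. Testing $-\Delta U=u$ with a cut-off gives $\mu_\rho(x)^2\les\rho^{-n}\int_{B_{2\rho}(x)}|\nabla U|^2$. We use $\mu_\rho\le d^2+d^{-2}\mu_\rho^2$ and sum over dyadic $\rho\in[\ell,1]$:
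$$A(x)\les m+\sum_\rho\rho^a\mu_\rho(x)\les d^2+d^{-2}\int_{B_2(x)}H(x-x')|\nabla U(x')|^2dx'.$$
Hence
\be\label{M1}
\int_{B_r}uA\les d^2m+d^{-2}\int_{B_{r+2}}A|\nabla U|^2,\qquad r\le R-2.
\ee

{\bf Step 2.} {\it The interaction functional.}
Let $P$ be the radial function with $\nabla P=xH$ which vanishes for $|x|=2R$. Then $D^2P\le H\,\mathrm{Id}$ and $(2+a)H\le\Delta P\le NH$. Thus
\be\label{M2}
D^2P:\bigl(\xi\otimes\xi-\tfrac12|\xi|^2\mathrm{Id}\bigr)\le-\tfrac a2H|\xi|^2,\qquad\xi\in\R^N.
\ee
On $B_{2R}$ we have $P\le0$, and $|P|+|\nabla P|\les\rho H+\rho^{-n}$ for every $\rho\in(0,1]$.

Let $\chi$ be a cut-off equal to $1$ on $B_{r+5}$ and supported in $B_{r+6}$, and let $\phi=P*(\chi u)$. The choices $\rho=1$ and $\rho=d^{-2}$ give
$$|\phi|+|\nabla\phi|\les\min\bigl(A,\ d^{-2}(1+A)\bigr)\quad\hbox{on }B_R.$$
The functional $\mathcal V=\frac12\int\chi u\phi$ satisfies
$$\mathcal V'=\int u\Delta(\chi\phi)+\int u\tilde b\cdot\nabla(\chi\phi)+\int D^2(\chi\phi):\bigl(\nabla U\otimes\nabla U-\tfrac12|\nabla U|^2\mathrm{Id}\bigr).$$
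Therefore, by \eqref{M2},
$$\mathcal V'+\frac a2\int\chi\,\bigl(H*(\chi u)\bigr)|\nabla U|^2\les\int_{B_{r+6}}uA+d^{-2}\int_{B_{r+6}}(1+A)|\nabla U|^2.$$
Now $\mathcal V(s)\le0$, and $-\mathcal V(0)\les\bar m$ by the Hardy--Littlewood--Sobolev inequality. Also $A\le H*(\chi u)+m$ on $B_{r+4}$. Integrating in time and using \eqref{M1}, we obtain
\be\label{M3}
\int_s^0\!\!\int_{B_{r+4}}A|\nabla U|^2\les d^2\bar m+d^{-2}Z(r+8).
\ee

{\bf Step 3.} {\it Removal of the weight $A$.}
Let $x\in B_{r+2}\cap S_\ell$. Then $A\gtrsim\ell^a=d^{-1}$ on $B_{4\ell}(x)$. Let $\xi$ be a cut-off equal to $1$ on $B_{2\ell}(x)$ and supported in $B_{4\ell}(x)$. For any test function $\varphi$, Hardy's inequality gives
$$\int\xi u\varphi=\int\nabla U\cdot\nabla(\xi\varphi)\les\|\nabla U\|_{L^2(B_{4\ell}(x))}\|\nabla\varphi\|_2.$$
Hence
$$\int_{B_\ell(x)}g\,\Gamma_\ell*g\le\|\xi u\|_{\dot H^{-1}}^2\les d\int_{B_{4\ell}(x)}A|\nabla U|^2.$$
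We sum this over a maximal $\ell$-separated subset of $B_{r+2}\cap S_\ell$. Since $w^\ell\les dA$ on $B_{r+2}$, Lemma~\ref{lemS}(i) and \eqref{M1} yield
$$\int_{B_{r+1}}gw\les d^3m+d\int_{B_{r+4}}A|\nabla U|^2+\ell\int(|f|+gw).$$
Together with \eqref{M0} and \eqref{M3}, this proves \eqref{hole}.
\end{proof}

\subsection{The region swept by the concentrated mass}
Smallness of the final data at the level $1$ is expressed by the condition
\be\label{final}
\int_{\R^N}\min\bigl(u(0)^q,u(0)^{q_0}\bigr)\,dx\le\eps\le1.
\ee

\begin{prop}\label{propP}
Assume \eqref{final}, $X(s)\le K$ and $\mathcal D:=\int_s^0D\,dt\le K^2$. Set
\be\label{mstar}
m_*=\eps^{1/q}\Bigl(1+d^\alpha\bigl(M+\sqrt{M\mathcal D}\,\bigr)\Bigr)^{1-1/q}+K^{-1}.
\ee
There is a function $\varphi:[s,0]\times\R^N\to[0,1]$, smooth in $x$, with the following properties.
\begin{itemize}
\item[(i)] If $\varphi(t,x)<1$, then $\int_{B_{10}(x)}u(t)\le d^{-2N}$, and $V(t)=0$ on $B_{10}(x)$.
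\item[(ii)] The mass of $u(t)$ in the $1$-neighborhood of $\supp\varphi(t)$ is $\les m_*$ for all $t\in[s,0]$.
\item[(iii)] $\displaystyle\int_s^0\Bigl(\int u|\nabla\varphi|+\iint_{|x-x'|<1}\frac{|\varphi(x)-\varphi(x')|}{|x-x'|^{N-1}}\,u(x)u(x')\Bigr)dt\les d^3m_*$.
\end{itemize}
\end{prop}

\begin{proof}
Note that $M\le X(s)\le K$. By \eqref{fent}, $\int_s^0\int(gw+|f|)\les K^{3/2}$, so the first assumption of Lemma~\ref{lemM} holds.

\smallskip
{\bf Step 1.} {\it Light points.}
Let $\omega(x)=(1+|x|^2)^{-(N+\sigma)/2}$ and $\bar g=\omega*g$. We call $x$ {\it light} at time $t$ if $\bar g(t,x)\le\lambda_0:=d^{-4N^2}$.

At such a point, $\rho^{-N}g(B_\rho(x))$ is $\les d\lambda_0$ for $1\le\rho\le K$, and $\les\rho^{1-N}$ for $\rho>K$. By \eqref{avg} and $q<N$, it follows that
$$\bigl((1+|\cdot|)^{-N}*u\bigr)(x)\les(d\lambda_0)^{1/N}\log K+K^{-2/3}\les d^{-3N}.$$
The same bound then holds on $B_{R+1}(x)$. On the other hand, $V(x')\ne0$ implies $((1+|\cdot|)^{-N}*u)(x')\gtrsim1$. Hence, if $x$ is light, then $u(B_R(x))\le d^{-2N}$ and
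\be\label{light}
V=0,\qquad b=\nabla(G-\Gamma)*u,\qquad|Db|+|D^2b|\les d^{-3N}\qquad\hbox{on }B_R(x).
\ee

Let $\Psi_t$ be the flow of $b$, with $\Psi_0=\mathrm{Id}$. Put
$$\Theta(y)=\max_{s\le t\le0}\bar g(t,\Psi_ty),\qquad\Lambda=d^{4(N+1)},\qquad\Omega=\{\Theta>\lambda_0/\Lambda\}.$$
We have $\bar g(x+z)\les(1+|z|)^{N+1}\bar g(x)$. So, if $y\notin\Omega$, all the points of $B_{2d^3}(\Psi_ty)$ are light, for all $t\in[s,0]$. By \eqref{light} and Gronwall's lemma, for such $y$ and $\rho\le d^3$,
\be\label{flow}
B_{\rho/2}(\Psi_ty)\subset\Psi_tB_\rho(y)\subset B_{2\rho}(\Psi_ty),\qquad|D\Psi_t(y)-\mathrm{Id}|+|D^2\Psi_t(y)|\les d^{-3N}.
\ee
It also follows that $\Theta\le\Lambda\Theta(y)$ on $B_{d^3}(y)$. Consequently
$$\Omega^*:=\{\dist(\cdot,\Omega)<d^3\}\subset\{\Theta>\lambda\},\qquad\lambda:=\lambda_0\Lambda^{-2}.$$

{\bf Step 2.} {\it The volume of $\Omega^*$.}
By \eqref{eqJ},
$$g_t+\dv(gb)=\dv(\beta'J)-\beta''J\cdot\nabla u-\gamma\dv b.$$
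Since $(1+|x|)|\nabla\omega|\les\omega$, we have $|\omega*\dv(gb)-b\cdot\nabla\bar g|\les\|Db\|_\infty\bar g$. Therefore
$$\int|\bar g_t+b\cdot\nabla\bar g|\,dx\les\sqrt{MD}+\sqrt{ID}+M\log K.$$
Suppose $\Theta(y)>\lambda$ and $\bar g(0,y)\le\lambda/2$. Let $t_y$ be the last time at which $\bar g(t,\Psi_ty)=\lambda$. On $[t_y,0]$, the function $\bar g(t,\Psi_ty)$ varies by at least $\lambda/2$. On this interval the trajectory is light, so the Jacobian of $\Psi_t$ at $y$ is comparable to $1$. Integrating in $y$, we get
$$\lambda|\Omega^*|\les\int\bar g(0)+\int_s^0\!\!\int|\bar g_t+b\cdot\nabla\bar g|\les d\bigl(M+\sqrt{M\mathcal D}\,\bigr).$$
Since $4N^2+8(N+1)+1\le\alpha$, this gives
\be\label{vol}
|\Omega^*|\les d^\alpha\bigl(M+\sqrt{M\mathcal D}\,\bigr)\les K^3.
\ee

Let $\{y_j\}$ be any $1$-separated set of points within distance $d^3-1$ of $\Omega$. It has $\les|\Omega^*|$ elements. Splitting $u(0)$ at the level $1$ and using \eqref{final}, we get $\sum_j\|u(0)\|^q_{L^{q_0}(B_R(y_j))}\les\eps$. By H\"older's inequality and \eqref{vol},
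\be\label{finalmass}
\sum_j\Bigl(\|u(0)\|_{L^{q_0}(B_R(y_j))}+\|u(0)\|^2_{L^{q_0}(B_R(y_j))}\Bigr)\les m_*.
\ee

{\bf Step 3.} {\it The flux through the boundary layers.}
If $\Omega$ is empty, take $\varphi=0$. Otherwise let $\Omega_i=\{\dist(\cdot,\Omega)<id^2\}$. For $1\le i\le d/10$, choose a cut-off $\varphi_i^0$ equal to $1$ on $\Omega_{3i}$ and supported in $\Omega_{3i+1}$, with $|D^j\varphi^0_i|\les d^{-2j}$ for $j=1,2$. Set
$$\varphi_i(t)=\varphi_i^0\circ\Psi_t^{-1},\qquad m_i=\max_{s\le t\le0}\int u\varphi_i.$$
By \eqref{flow}, $|\nabla\varphi_i|\les d^{-2}$ and $|D^2\varphi_i|\les d^{-4}$.

Let $\{y_j\}$ be a maximal $1$-separated subset of $\supp\nabla\varphi_i^0$, and put
$$\Sigma_i(t)=\sum_j\Bigl(u\bigl(B_4(\Psi_ty_j)\bigr)+\iint_{B_4(\Psi_ty_j)^2}\frac{u(x)u(x')}{|x-x'|^n}\Bigr).$$
By \eqref{flow}, the balls $B_2(\Psi_ty_j)$ cover $\supp\nabla\varphi_i(t)$. The balls $B_R(\Psi_ty_j)$ have bounded overlap and lie in $\{\varphi_{i+1}(t)=1\}$. By Step~1, Lemma~\ref{lemM} applies to each curve $\Psi_ty_j$. With \eqref{vol} and \eqref{finalmass}, it gives
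\be\label{layer}
\int_s^0\Sigma_i\,dt\les d^3(m_*+m_{i+1}).
\ee
Since $\varphi_i$ is transported by $b$, and $V=0$ near $\supp\nabla\varphi_i$, equation \eqref{eqJ} yields
$$\Bigl|\frac d{dt}\int u\varphi_i\Bigr|=\Bigl|\int u\Delta\varphi_i+\frac12\iint\bigl(\nabla\varphi_i(x)-\nabla\varphi_i(x')\bigr)\cdot\nabla\Gamma(x-x')\,u(x)u(x')\Bigr|\les d^{-4}\Sigma_i.$$
By \eqref{finalmass}, $\int u(0)\varphi_i^0\les m_*$. We conclude that
$$m_i\les m_*+d^{-1}m_{i+1}.$$
By \eqref{Db}, the Jacobian of $\Psi_t$ is at most $K^C$ everywhere. As $u\le g+1$, we have $m_i\les K^C$ for all $i$. A number of iterations depending only on $N$ therefore gives $m_1+m_2\les m_*$.

Take $\varphi=\varphi_1$. Then (i) follows from Step~1, (ii) from the bound on $m_2$, and (iii) from \eqref{layer}.
\end{proof}

\section{Proof of the main results}

The heart of the matter is the following proposition. Its second case places no restriction on the size of $M$.

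\begin{prop}\label{propK}
For each $\delta\in(0,1)$ there is $\eps=\eps(N,\delta)>0$ with the following property. Let $u$ be a solution on $[-2,0]$ and $M=Q_1(-2)$. If either $M\le\eps$ or \eqref{final} holds, then
\be\label{key}
\int_{-1}^{-\delta}\int_{\{u>1\}}u\,dx\,dt\le\delta M.
\ee
\end{prop}

\begin{proof}
We proceed in four steps.

\smallskip
{\bf Step 1.} {\it Small $M$.}
Let $M\le\eps_1$, with $\eps_1$ small. By \eqref{avg}, $u_\rho<c_1$ for $\rho\ge1$. Hence $V=0$, $E_1=0$ and $f=f_0$. Integrating \eqref{unit} over all centers and using \eqref{f0}, we get
$$E+\int|f|\les M+\sqrt{MD}.$$
Apply Proposition~\ref{propD} with $\zeta=1$ on $[-1,-\delta]$ and $\zeta(0)=0$. After absorption, it gives $\int_{-1}^{-\delta}D\les\delta^{-2}M$.

Now integrate Lemma~\ref{lemS}(ii), with $\lambda=C\eps_1$, over all centers. The left-hand side of \eqref{key} is then
$$\les\bigl(\Lambda^{-1}+e^{2\Lambda}\eps_1^{1/N}\delta^{-1}\bigr)M.$$
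Choosing $\Lambda$ and then $\eps_1=\eps_1(N,\delta)\le1$ proves \eqref{key} for $M\le\eps_1$.

From now on we assume $M\ge\eps_1$ and \eqref{final}, with $\eps\le\eps_1$ to be chosen. We write $\bar M=1+M$.

\smallskip
{\bf Step 2.} {\it The energy of the concentrated part.}
In the setting of Proposition~\ref{propP}, let $\ell=C_1(1+m_*)^{1/n}$, with $C_1=C_1(N)$ large. We claim that
\be\label{closing}
X(s)\les M+\sqrt{M\mathcal D}+d^3\ell^N+\bigl(\ell^N\mathcal D\bigr)^{1/2}.
\ee
Set $\nu=\varphi g$ and $e_\nu=\int\nu\,\Gamma_\ell*\nu$. By \eqref{kernel} and Proposition~\ref{propP}(ii), $\int\nu\,G*\nu\le e_\nu+Cm_*$.

By Proposition~\ref{propP}(i), $((1-\varphi)u)_\rho\le c_1/2$ for $\rho\ge1$. Thus $u_\rho\le2(\varphi u)_\rho$ on $\{u_\rho>c_1\}$, and this set is empty for $\rho\ge\ell$. Since $\varphi u=\nu+\varphi h$ with $\varphi h\le1$, we obtain
$$E_1\les\int\varphi u\ G*(\varphi u)\les e_\nu+m_*+m_*^{1+2/N}\les e_\nu+\ell^N.$$
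If $\varphi=1$ on $B_2(x)$, then $gw=\nu\,\Gamma*\nu$ on $B_1(x)$. Otherwise \eqref{unit} applies with center $x$, and $f=f_0$ on $B_5(x)$. Integrating in $x$ and using \eqref{f0}, we deduce
\be\label{Enu}
E\les e_\nu+\ell^N+M+\sqrt{MD},
\ee
with a constant independent of $C_1$.

Next we apply Proposition~\ref{propV} at the scale $\ell$, to the density $\nu$ and to $p=\varphi^2g$, with a small $\delta'=\delta'(N)$. This is allowed if $C_1$ is large. Integrating over all centers and using \eqref{fent}, we get
\be\label{enu}
e_\nu\le C_{\delta'}\Bigl(\ell^N+\ell\int|f_\nu|\Bigr)+C\delta'\bigl(E+\sqrt{MD}\,\bigr),\qquad f_\nu=\nabla(\varphi^2g)-\nu\nabla\Gamma_\ell*\nu.
\ee
As $\nabla V=0$ where $\varphi<1$, formula \eqref{force} gives
$$f_\nu=\Bigl[2\varphi g\nabla\varphi+\nu\bigl(\varphi\nabla\Gamma*g-\nabla\Gamma*\nu\bigr)\Bigr]+\varphi^2f_0+\gamma\nabla V+\nu\nabla\bigl(V-(\Gamma_\ell-\Gamma)*\nu\bigr).$$
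The space-time $L^1$ norm of the bracket is $\les d^3m_*$, by Proposition~\ref{propP}(iii). By \eqref{f0}, $\int\varphi^2|f_0|\les\sqrt{m_*D}+m_*$. Also,
$$\int\gamma|\nabla V|\les\int_1^\ell\!\int(u_\rho-1)_+\,dx\,d\rho\les\ell m_*.$$
Finally, $0\le u_\rho-\nu_\rho\le2$ for $\rho\ge1$, so that
$$\bigl|\nabla\bigl(V-(\Gamma_\ell-\Gamma)*\nu\bigr)\bigr|=c_0\Bigl|\int_1^\ell\nabla\eta_\rho*\bigl((u_\rho-1)_+-\nu_\rho\bigr)\rho\,d\rho\Bigr|\les\ell.$$
Hence
$$\int_s^0\!\!\int|f_\nu|\les(d^3+\ell)m_*+\sqrt{m_*\mathcal D}.$$
We insert \eqref{enu} in \eqref{Enu}, absorb $E$, and use $m_*\les\ell^{N-2}$. This gives \eqref{closing}.

\smallskip
{\bf Step 3.} {\it An almost linear bound.}
We show that
\be\label{linear}
X(-3/2)\les\bar M^{1+8\vartheta},\qquad\int_{-1}^0D\,dt\les\bar M^{1+9\vartheta}.
\ee
For small $\eps$, condition \eqref{final} implies that, at time $0$, $E_1=0$ and $\int gw\les\|g\|_{q_0}^2\les1$. So Proposition~\ref{propD} gives
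\be\label{DX}
\int_s^0D\,dt\les\bigl(\log(2+M)+(s-s')^{-2}\bigr)X(s')+1,\qquad-2\le s'<s\le-1.
\ee
Take $\sigma=\sigma_1$ and $K=K_0+(s-s')^{-2}X(s')$. Then $\bar M\les K$, $X(s)\le K$ and, for $K_0$ large, $\mathcal D\le dK$. Thus Proposition~\ref{propP} and Step~2 apply on $[s,0]$. By \eqref{mstar} and \eqref{defq},
$$\ell^N\les\bigl(d^{\alpha+1}(\bar MK)^{1/2}\bigr)^{1+\sigma_1}\les d^{2\alpha+3}(\bar MK)^{1/2}.$$
By \eqref{closing} and \eqref{param}, it follows that
$$X(s)\les d^{2\alpha+6}\bar M^{1/4}K^{3/4}\le\bar M^{1/4}K^{3/4+\vartheta}.$$
Hence the numbers $x_j=1+X(-2+2^{-j})$ satisfy
$$x_j\le C^j\bar M^{1/4}x_{j+1}^{3/4+\vartheta},\qquad j\ge1.$$
They are bounded by $1+X(-2)<\infty$. Iteration gives $x_1\les\bar M^{1/(1-4\vartheta)}\le\bar M^{1+8\vartheta}$. The second bound in \eqref{linear} then follows from \eqref{DX}.

\smallskip
{\bf Step 4.} {\it Conclusion.}
We apply Proposition~\ref{propP} once more, now with $s=-1$, $\sigma=\sigma_2$ and $K=K_1\bar M^2$, where $K_1$ is large. Its assumptions hold by \eqref{linear}. By \eqref{param},
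$$d^\alpha\bigl(M+\sqrt{M\mathcal D}\,\bigr)\les K_1\bar M^{1+2\alpha\sigma_2+5\vartheta}\le K_1\bar M^{1+1/N}.$$
Since $q<N$, the mass of $u(t)$ in $\{\varphi=1\}$ is therefore $\les m_*\les(\eps^{1/q}K_1+K_1^{-1})\bar M$.

If $B_1(x)$ meets $\{\varphi<1\}$, then Lemma~\ref{lemS}(ii) applies with center $x$ and $\lambda=d^{-2N}$. Moreover $f=f_0$ on $B_2(x)$. By \eqref{f0}, \eqref{linear} and $8\vartheta=2\sigma_2$,
$$\lambda^{1/N}\int_{-1}^0\!\int(g+|f_0|+gw)\les d^{-1}\bar M^{1+8\vartheta}=K_1^{-\sigma_2}\bar M.$$
Integrating over these centers and adding the two contributions, we arrive at
$$\int_{-1}^0\int_{\{u>1\}}u\les\bigl(\Lambda^{-1}+e^{2\Lambda}K_1^{-\sigma_2}+\eps^{1/q}K_1\bigr)\bar M.$$
As $\bar M\le2M/\eps_1$, we obtain \eqref{key} by choosing $\Lambda$, then $K_1$, and then $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
{\bf Step 1.} {\it Contraction.}
Fix $L\ge4$ with $e^{4q}L^{N/2-q}\le1/4$. Then fix $\delta\le2/L$ with $e^{2q}\delta L^{N/2}\le1/2$. Let $\eps$ be given by Proposition~\ref{propK}.

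Under either assumption of that proposition, there is $\tau\in[-4/L,-2/L]$ such that $\int_{\{u(\tau)>1\}}u(\tau)\le\delta LM/2$. We have $Q_L\le L^{1-q}Q_1+\int_{\{u>1\}}u$. Using \eqref{forward} twice, we get
\be\label{contr}
L^{N/2-1}Q_L(-2/L)\le\bigl(e^{4q}L^{N/2-q}+\tfrac12e^{2q}\delta L^{N/2}\bigr)M\le M/2.
\ee

{\bf Step 2.} {\it Counting the levels.}
Estimate \eqref{main} is scale invariant. So we may rescale and translate time in such a way that $[0,t]$ becomes $[-4,0]$. Set $A_0=2+\|u_0\|_{N/2,\infty}^{N/2}$ and
$$k_j=L^j,\qquad Y_j=k_j^{N/2-1}Q_{k_j}(-2/k_j),\qquad\mu(k)=k^{N/2}|\{u(0)>k\}|.$$
Since $1<N/2<q$, we have $Q_1(-4)\les A_0$. By \eqref{forward}, $Y_0+Q_1(0)\les A_0$, and $Y_{j+1}\le CY_j$ for all $j$.

Call $j\ge0$ {\it good} if the rescaled solution $k_j^{-1}u(\cdot/k_j,\cdot/\sqrt{k_j})$ satisfies \eqref{final}, and {\it bad} otherwise. By \eqref{contr}, $Y_{j+1}\le Y_j/2$ if $j$ is good.

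Let $c_2=\min(q-N/2,N/2-q_0)$. We decompose $\R^N$ into $\{u(0)\le1\}$ and the sets $\{k_i<u(0)\le k_{i+1}\}$. The integral in \eqref{final} for the rescaled solution is then
$$\les L^{-c_2j}A_0+\sum_{i\ge0}L^{-c_2|i-j|}\mu(k_i).$$
Thus, if $j$ is bad, then either $j\les\log A_0$, or $\mu(k_i)\ge cL^{c_2|i-j|/2}$ for some $i\ge0$. Each $i$ accounts in this way for $\les\log_+(2\mu(k_i)/c)$ values of $j$. Moreover $\mu(k)\gtrsim\mu(k_i)$ for $k\in[k_i/2,k_i]$. So the number of bad indices is $\les\mathcal B$, where
$$\mathcal B=\log A_0+\int_{1/2}^\infty\log_+\bigl(C\mu(k)\bigr)\frac{dk}k.$$
It follows that $Y_j\le2^{-j}e^{C\mathcal B}$. Given a small $\eps'=\eps'(N)$, there is therefore $j_*\les\mathcal B$ with $Y_{j_*}\le\eps'$.

\smallskip
{\bf Step 3.} {\it Boundedness.}
It remains to show that $\|u(0)\|_\infty\les k_{j_*}$. By rescaling we may assume $j_*=0$, that is, $Q_1(-2)\le\eps'$.

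Let $\tau\in[-1,0]$. If $\eps'$ is small, \eqref{forward} gives $2^{N/2-1}Q_2(\tau-1)\le\eps$. We apply \eqref{contr} repeatedly, in the case of small $M$, with final time $\tau$ and at the levels $2L^j$. This gives $k^{N/2-1}Q_k(\tau)\les k^{-c}$ for $k\ge1$. Hence $|\{u(\tau)>k\}|\les k^{-N/2-c}$ for $k\ge1$.

Thus, for some $p\in(N/2,N)$, the function $u(\tau)$ is bounded in $(L^q\cap L^\infty)+L^p$, uniformly for $\tau\in[-1,0]$. Consequently $\nabla v$ is bounded in $L^\infty+L^{Np/(N-p)}$. Duhamel's formula yields
$$\|u(\tau)\|_\infty\les(\tau+1)^{-N/(2p)}+\int_{-1}^\tau(\tau-s)^{-N/(2p)}\|u(s)\|_\infty\,ds.$$
As $N/(2p)<1$, the singular Gronwall lemma gives $\|u(0)\|_\infty\les1$.

This proves \eqref{main}. Estimate \eqref{main2} follows from $\log_+y\le y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} and Corollary~\ref{cor3}]
Since $\log_+y\le C_ry^{2r/N}$, the integral in \eqref{main} is at most
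$$C(N,r)\int_{1/t}^\infty\bigl(k\,|\{u(t)>k\}|^{2/N}\bigr)^r\frac{dk}k\le C(N,r)\,\bigl\|u(t)\mathbf 1_{\{u(t)>1/t\}}\bigr\|_{N/2,r}^r.$$
With \eqref{ODE}, this gives Theorem~\ref{thm1}(ii). Assertion (i) is the case $r=N/2$.

Under the assumptions of Corollary~\ref{cor3}, suppose $u\not\equiv0$. Then $u(0)>0$. Apply \eqref{main} with initial times $t_j\to-\infty$ along which $\|u(t_j)\|_{N/2,\infty}$ is bounded. We find that $|t_j|\,\|u(0)\|_\infty$ is bounded, which is a contradiction.
\end{proof}

\section{Appendix: Convex functions adapted to a set of small measure}

\begin{proof}[Proof of Lemma~\ref{lemC}]
We may assume $O\ne\empt\relax\emptyset$. Let $B=B_r\subset\R^n$ be the open ball with $|B|=|O|$. For a Lipschitz function $\psi$, set
$$\psi^\sharp(x)=\min_y\bigl(\psi(y)+\tfrac12|x-y|^2\bigr),\qquad\psi^*(\xi)=\sup_y\bigl(\xi\cdot y-\psi(y)\bigr),$$
$$\mathcal J(\psi)=\int_O\psi^\sharp+\int_B\psi^*.$$
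We minimize $\mathcal J$ over the convex $r$-Lipschitz functions. Adding a constant to $\psi$ does not change $\mathcal J$, so we may impose $\psi(0)=0$, which gives $\psi^*\ge0$. Also, $\mathcal J(r|\cdot|)<\infty$. By the Arzel\`a--Ascoli theorem and Fatou's lemma, there is a minimizer $\psi$. The convex function $\psi^*$ is integrable on $B$, hence finite there.

Let $\phi=\psi^\sharp$, and let $Sx$ be the point where the minimum defining $\phi(x)$ is attained. By the standard properties of the Moreau envelope, $\phi$ is convex and $C^{1,1}$, with $|\nabla\phi|\le r$ and $0\le D^2\phi\le\mathrm{Id}$. Moreover
\be\label{prox}
S=\mathrm{Id}-\nabla\phi,\qquad S^{-1}(y)=y+\partial\psi(y).
\ee
It remains to show that $\Delta\phi\ge1$ a.e.\ in $O$.

Let $\chi\in C_c^1(\R^n)$ and $\tau\in\R$. The function
$$\psi_\tau(y)=\sup_{\xi\in B}\bigl(\xi\cdot y-(\psi+\tau\chi)^*(\xi)\bigr)$$
is convex and $r$-Lipschitz. It satisfies $\psi_\tau\le\psi+\tau\chi$, and $\psi_\tau^*\le(\psi+\tau\chi)^*$ on $B$. Hence
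$$\mathcal J(\psi)\le\mathcal J(\psi_\tau)\le\mathcal J(\psi+\tau\chi).$$
For a.e.\ $\xi\in B$, every maximizing sequence in the definition of $\psi^*(\xi)$ converges to $\nabla\psi^*(\xi)$. We may therefore differentiate at $\tau=0$, by dominated convergence. This gives
$$\int_O\chi(Sx)\,dx=\int_B\chi(\nabla\psi^*(\xi))\,d\xi.$$
Consequently, for each compact set $A\subset O$,
\be\label{push}
|A|\le\bigl|\{\xi\in B:\ \nabla\psi^*(\xi)\in S(A)\}\bigr|\le|\partial\psi(S(A))|.
\ee

Suppose that $\nabla\phi$ is differentiable, with $\Delta\phi<1$, at each point of a compact set $A\subset O$ of positive measure. For $x\in A$, the matrix $DS(x)$ is invertible. Hence the convex set $S^{-1}(Sx)$ reduces to $\{x\}$. By \eqref{prox}, $\partial\psi(S(A))=\nabla\phi(A)$. Then \eqref{push} and the area formula give
$$|A|\le\int_A\det D^2\phi<|A|,$$
which is a contradiction.
\end{proof}

\end{document}
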